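\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}[1]{\left\|#1\right\|}

\begin{document}
\title[Projectively d-concave delay equations]
{Bistability and critical transitions for projectively d-concave delay equations with applications in Ecology}
\author{Claude}
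\date{Autonomous unpublished manuscript}

\begin{abstract}
The memory terms which are compatible with the bistability of d-concave nonautonomous equations are characterized. A functional $G$ is called projectively d-concave if its third derivative along every M\"obius deformation of a history is nonpositive. If this holds, then $x'=f(t,x)+c(t)\,G(x_t)$ has at most three uniformly separated bounded solutions, at most two of them stable, whenever $\sup f_{xxx}<0$ and $c\ge0$. Neither the size of the delay nor the type of time dependence is restricted. If it fails, then the same class contains equations with arbitrarily many ordered, exponentially stable periodic solutions, even for arbitrarily small $c$. Under an explicit nonoscillation condition, the bounded solutions of a projectively d-concave equation are exactly those of a d-concave ordinary equation. This leads to a complete classification of tracking and tipping for delay equations which are projectively d-concave only asymptotically, and which include a population model with Allee effect and delayed competition.
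\par
The proofs rest on a minimum principle for the cross ratio of four solutions, obtained by joining four histories through maps with nonnegative Schwarzian derivative, and on the construction of continua of periodic solutions when that principle fails.
\end{abstract}
\maketitle

\section{Introduction}
An ecosystem with two stable regimes may be thrown from one to the other by a slight change in its environment. Events of this kind are known as {\em critical transitions\/} or {\em tipping points\/} \cite{scheffer}. To decide whether a model tips, one must first know how many regimes it has, and this is a hard question when the environment varies with time.
\par
A fruitful approach regards the model as a transition between a past equation and a future equation \cite{apw,lnor,dno3}. Due\~nas, N\'u\~nez and Obaya \cite{dno} carry it out for scalar ordinary differential equations (ODEs) with general nonautonomous limits. If a limit equation $x'=g(t,x)$ is strictly {\em d-concave}, i.e., if $g_x$ is strictly concave in $x$, then it has at most three hyperbolic solutions. If both limits have three, then the transition equation shows tracking ({\sc Case A}), tipping ({\sc Case C}), or a borderline behavior ({\sc Case B}). The bound three goes back to the work of Pliss \cite{pliss} on Abel equations, and has been extended in \cite{koou,tineo,jager,dno1}, among other papers. All these results concern scalar ODEs or interval maps.
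\par
Populations, however, react to their own density with a lag, and harvest quotas are computed from old censuses. Transitions in particular delayed models are studied, e.g., in \cite{qsh,turner}, but we know of no counterpart of the bound three for delay equations. This paper determines exactly which memory terms admit one.
\par
Let us state the answer. As usual, $x_t(\theta):=x(t+\theta)$ for $\theta\in[-r,0]$. We say that a functional $G$ on $C([-r,0],\R)$ is {\em projectively d-concave\/} if
\[
 \frac{d^3}{db^3}\Big|_{b=0}\,G\Big(\vp+\frac{b\,w}{1-b\,n}\Big)\le0
\]
for all continuous $\vp$, $w$ and $n$ with $w>0$, $w(0)=1$ and $n(0)=0$. If $G$ depends only on $\vp(0)$, this is d-concavity. Our main result, Theorem \ref{th:dichotomy}, is a dichotomy for the equations
\begin{equation}\label{eq:intro}
 x'=f(t,x)+c(t)\,G(x_t)\,,\qquad \sup f_{xxx}<0\,,\quad c\ge0\,.
\end{equation}
If $G$ is projectively d-concave, then none of them has four uniformly separated bounded solutions, and the middle one of any three is unstable. This is true for every delay. If $G$ is not, then some of them have as many ordered, exponentially stable periodic solutions as we wish. So, no larger class of memory terms retains the bound.
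\par
The condition is easy to test, and it separates models which look alike. It holds for every linear negative feedback, and hence for the delayed oscillator of Suarez and Schopf \cite{susc} with arbitrary forcing. It holds for delayed harvesting of Holling type II and for the competition term $-x(t)^2x(t-\tau)$. It fails for delayed harvesting of Holling type III, for Hutchinson's term $-x(t)\,x(t-\tau)$, and for every linear positive delayed feedback.
\par
When the delay is large, solutions may oscillate around each other, and the bound concerns only those which do not. To describe all the solutions, we add a nonoscillation condition. For $x'=f(t,x(t),x(t-r))$ with $f_x\ge-\ell$ and $|f_y|\le\kappa$, it follows from $\kappa\,r\,e^{1+\ell r}<1$. Then the bounded solutions solve a scalar ODE, and we prove that this ODE is d-concave on the whole range of the condition (Theorem \ref{th:reduction}). From here we obtain the delay versions of the bound on hyperbolic solutions, the classification into {\sc Cases A}, {\sc B} and {\sc C}, and the saddle-node description of tipping given in \cite[Theorems 5.6, 6.4 and 6.6]{dno}. As in that paper, the transition equation is not required to be d-concave in any sense. Our strictness hypothesis, a negative upper bound for a third derivative, is somewhat stronger than the one used there.
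\par
Several tools come from earlier work. The reduction to an ODE for small delays is due to Ryabov and Driver; see \cite{driver,chicone,anikushin}. Our cone is a variant of the exponential ordering of Smith and Thieme \cite{smth}. What is new in the reduction is that d-concavity passes to the reduced equation without any perturbation argument. The relation between cross ratios and the Schwarzian derivative is classical \cite{mest}. Liz, Tkachenko and Trofimchuk \cite{ltt} use the Schwarzian derivative and M\"obius maps in delay equations for a different purpose, the global stability of an equilibrium. Finally, concavity (as opposed to d-concavity) has long been exploited in monotone infinite-dimensional systems; see \cite{nos}.
\par
The paper is organized as follows. Section \ref{sec:2} contains the preliminaries. Section \ref{sec:3} proves the bound three, tests the hypothesis on several models, and gives an analogue for parabolic equations. Section \ref{sec:4} proves the converse. Section \ref{sec:5} deals with nonoscillatory equations, and Section \ref{sec:6} with critical transitions and a population model.

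\section{Some preliminary results}\label{sec:2}
We gather here an interpolation lemma, the notation for delay equations, and the linear theory used later.

\subsection{Divided differences, cross ratios and the Schwarzian derivative}
We write $h[a,b]$ and $h[a,b,c,d]$ for the divided differences of first and third order of a function $h$. For distinct nodes in any order, the recursive definition gives
\begin{equation}\label{eq:identity}
 h[a,b]+h[c,d]-h[b,c]-h[a,d]=(c-a)(d-b)\,h[a,b,c,d]\,.
\end{equation}
Let $\mO:=\{\xi\in\R^4\,|\;\xi_1<\xi_2<\xi_3<\xi_4\}$. For $\xi\in\mO$ and $y\in\R^4$, we define
\[
 \chi(\xi):=\frac{(\xi_2-\xi_1)(\xi_4-\xi_3)}{(\xi_3-\xi_2)(\xi_4-\xi_1)}\,,\qquad
 [\xi;y]:=\sum_{i=1}^4\frac{y_i}{\prod_{k\ne i}(\xi_i-\xi_k)}\,.
\]
If $h(\xi_i)=y_i$ for all $i$, then $[\xi;y]=h[\xi_1,\xi_2,\xi_3,\xi_4]$. If $h$ is $C^3$, this is the value of $h'''/6$ at some point of $[\xi_1,\xi_4]$. By \eqref{eq:identity}, any $C^1$ curve $X=(x^1,\dots,x^4)$ in $\mO$ satisfies
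\begin{equation}\label{eq:logchi}
 (\log\chi(X))'=(x^3-x^1)(x^4-x^2)\,[X;X']\,.
\end{equation}
Throughout, superscripts on the components of $X$ are indices. The Schwarzian derivative $Sh:=h'''/h'-(3/2)(h''/h')^2$ vanishes on M\"obius maps and obeys the chain rule $S(g\circ h)=((Sg)\circ h)\,(h')^2+Sh$.

\begin{lema}\label{lema:interp}
Let $\xi\in\mO$. For each $\zeta\in\mO$ with $\chi(\zeta)\ge\chi(\xi)$ there is a smooth map $H_\zeta\colon[\xi_1,\xi_4]\to[\zeta_1,\zeta_4]$ with $H_\zeta(\xi_i)=\zeta_i$, $H_\zeta'>0$ and $SH_\zeta\ge0$. These maps can be chosen so that $H_\xi$ is the identity, and $H_\zeta(x)$ and all its $x$-derivatives are continuous in $(\zeta,x)$.
\end{lema}
\begin{proof}
Two elements of $\mO$ with the same cross ratio are related by a unique M\"obius map. It depends continuously on them and is an increasing bijection between their convex hulls. The function $\chi(-1,-k,k,1)=(1-k)^2/(4k)$ decreases from $\infty$ to $0$ on $(0,1)$. Hence, it takes the values $\chi(\xi)$ and $\chi(\zeta)$ at points $k$ and $k_\zeta\le k$.
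\par
For $\sigma\in[0,1)$, the odd map $R_\sigma(x):=x/(1-\sigma x^2)$ satisfies $R_\sigma'>0$ and $SR_\sigma=6\sigma/(1+\sigma x^2)^2\ge0$ on $[-1,1]$. If $\sigma:=(k-k_\zeta)/(k-k^2k_\zeta)$, then $R_\sigma(k)/R_\sigma(1)=k_\zeta$. So, $R_\sigma$ takes $(-1,-k,k,1)$ to a quadruple with cross ratio $\chi(\zeta)$. We obtain $H_\zeta$ by composing $R_\sigma$ on both sides with the corresponding M\"obius maps.
\end{proof}

\subsection{Admissible functionals and their limits}\label{subsec:adm}
We fix $r>0$ and an open interval $I$. The letter $J$ denotes a compact interval contained in $I$. Let $\mC:=C([-r,0],\R)$, and let $\mC_I$ and $\mC_J$ be the sets of its elements with values in $I$ and $J$. We study
\begin{equation}\label{eq:fde}
 x'(t)=F(t,x_t)\,,
\end{equation}
and refer to \cite{havl} for the basic theory. A solution is {\em in $J$\/} if it takes values in $J$, and {\em entire\/} if it solves the equation on $\R$. Several solutions are {\em uniformly separated\/} if the distance between the values of any two of them has a positive lower bound; in particular, they are ordered.
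\par
A map $F\colon\R\times\mC_J\to\R$ is {\em regular on $J$\/} if it is continuous, bounded, and Lipschitz in $\vp$ uniformly in $t$. To solve initial value problems, we extend it to $\R\times\mC$ by truncating the values of $\vp$ to $J$. The solutions are then unique, exist for all later times, and have a common Lipschitz constant. So, the Arzel\`a--Ascoli theorem applies to sequences of solutions in $J$.
\par
A map $F\colon\R\times\mC_I\to\R$ is {\em admissible\/} if it is $C^1$ in $\vp$, each $F(\cdot,\vp)$ is uniformly continuous, and, for every $J$, the maps $F$ and $DF$ are bounded on $\R\times\mC_J$ and $DF(t,\cdot)$ is uniformly continuous on $\mC_J$, uniformly in $t$. This allows for distributed delays and for uniformly continuous time-dependent delays. An admissible $F$ is regular on each $J$. Since its time shifts are equicontinuous and $\R\times\mC_J$ is separable, every sequence $(t_j)$ has a subsequence along which $F(\cdot+t_j,\cdot)$ converges, uniformly on compact sets, to a map regular on $J$.
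\par
An entire solution $x$ is {\em hyperbolic\/} if $y'=DF(t,x_t)\,y_t$ has an exponential dichotomy on $\R$. It is {\em attractive\/} if the unstable bundle is trivial, in which case it is exponentially stable. It is a {\em saddle\/} if that bundle has dimension one. We use the same words for linear equations.

\subsection{Nonoscillatory linear equations}\label{subsec:linear}
Given $\mu,\eta>0$, we provide $\mC$ with the following equivalent norm and cone:
\[
 \n{\psi}:=\max_{\theta\in[-r,0]}e^{\mu\theta}|\psi(\theta)|\,,\qquad
 \mK:=\{\psi\in\mC\,|\;\psi(0)=\n{\psi}\}\,.
\]
A function $y$, continuous on $[s-r,T]$ and $C^1$ on $[s,T]$, is {\em squeezed\/} if $y(t)\,y'(t)\ge(\eta-\mu)\,y(t)^2$ for every $t\in[s,T]$ with $y_t\in\pm\mK$.

\begin{lema}\label{lema:squeeze}
Let $y$ be squeezed on $[s,T]$.
\begin{itemize}
\item[\rm(i)] If $y_s\in\mK\setminus\{0\}$, then $y_t\in\mK$ and $y(t)\ge e^{(\eta-\mu)(t-s)}y(s)$ for $t\in[s,T]$.
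\item[\rm(ii)] If $y(T)=0$, then $\n{y_t}\le e^{-\mu(t-s)}\n{y_s}$ for $t\in[s,T]$.
\item[\rm(iii)] If $y$ is bounded on $(-\infty,T]$ and squeezed on $[s,T]$ for all $s<T$, then either $y$ vanishes on $(-\infty,T]$ or $y_T\in\pm\mK\setminus\{0\}$.
\end{itemize}
\end{lema}
\begin{proof}
Let $z(t):=e^{\mu t}y(t)$. Then $y_t\in\mK\setminus\{0\}$ means that $z(t)=\max_{[t-r,t]}|z|>0$, and it implies $z'(t)\ge\eta z(t)$.
\par
(i) We have $z'(s)>0$. If $z'>0$ on $[s,t)$, then $y_t\in\mK\setminus\{0\}$, and so $z'(t)\ge\eta z(t)>0$. Hence, $z'$ has no first zero, and (i) follows.
\par
(ii) If the inequality fails, then $|z|$ attains its positive maximum over $[s-r,T]$ at some $t_0\in(s,T]$. So, $y_{t_0}\in\pm\mK\setminus\{0\}$, and (i) gives $y(T)\ne0$.
\par
(iii) Since $z(t)\to0$ as $t\to-\infty$, the function $|z|$ attains its maximum over $(-\infty,T]$. If this maximum is positive, we apply (i) from that point.
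\end{proof}

Let $L(t)$ be linear functionals on $\mC$ with $\n{L(t)}\le K$ and with $L(t)\psi$ continuous in $t$. We say that $L$ is {\em nonoscillatory\/} if
\begin{equation}\label{eq:nonosc}
 L(t)\,\psi\ge(\eta-\mu)\,\psi(0)\qquad\text{for all $t\in\R$ and $\psi\in\mK$}\,.
\end{equation}
Then all the solutions of $y'=L(t)\,y_t$ are squeezed. An entire solution $w$ is {\em principal\/} if $w_t\in\mK\setminus\{0\}$ for all $t$. A bounded function $\rho$ is {\em negative in mean\/} if there are $C,\gamma>0$ with $\int_s^t\rho\le C-\gamma(t-s)$ for all $s\le t$, and {\em positive in mean\/} if $-\rho$ is negative in mean.

\begin{prop}\label{prop:linear}
Let $L$ be nonoscillatory.
\begin{itemize}
\item[\rm(i)] There is a principal solution $w$, and every entire solution which is bounded on $(-\infty,0]$ is a multiple of it. The function $\rho_L:=w'/w$ does not depend on the choice of $w$, and $\eta-\mu\le\rho_L\le K$.
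\item[\rm(ii)] If $\tilde L$ is also nonoscillatory and bounded by $K$, then, for $t\in\R$ and $T>0$,
\[
 |\rho_L(t)-\rho_{\tilde L}(t)|\le2Ke^{-\eta T}+C_T\sup_{s\in[t-T,t]}\|L(s)-\tilde L(s)\|\,,
\]
where $C_T$ depends only on $T$, $K$ and $\mu$.
\item[\rm(iii)] The equation $y'=L(t)\,y_t$ is hyperbolic if and only if $\rho_L$ is negative in mean or positive in mean. It is attractive in the first case and a saddle in the second one.
\end{itemize}
\end{prop}
\begin{proof}
(i) Take the solution with datum $e^{-\mu\theta}$ at time $-j$, and normalize it to have value $1$ at $0$. It stays in $\mK$, so its logarithmic derivative lies in $[\eta-\mu,K]$. A limit as $j\to\infty$ is principal.
\par
Let $y$ and $\tilde y$ be solutions with $y_s,\tilde y_s\in\mK\setminus\{0\}$, and let $t\ge s$. The solution $y/y(t)-\tilde y/\tilde y(t)$ vanishes at $t$. So, points (ii) and (i) of Lemma \ref{lema:squeeze} give
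\begin{equation}\label{eq:contract}
 \n{y_t/y(t)-\tilde y_t/\tilde y(t)}\le2\,e^{-\eta(t-s)}\,.
\end{equation}
Letting $s\to-\infty$, we see that principal solutions are proportional. By Lemma \ref{lema:squeeze}(iii) and forward uniqueness, a nonzero entire solution which is bounded in the past is principal up to sign.
\smallskip\par
(ii) Let $s:=t-T$, let $\tilde w$ be principal for $\tilde L$ with $\tilde w(s)=1$, and let $y$ solve $y'=L(t)\,y_t$ with $y_s=\tilde w_s$. Gronwall's inequality bounds $\n{y_t-\tilde w_t}$ by a constant times the supremum in the statement. Since $y(t),\tilde w(t)\ge e^{-\mu T}$, the same holds for $\n{y_t/y(t)-\tilde w_t/\tilde w(t)}$. We conclude by applying \eqref{eq:contract} to $y$ and $w$, since $\rho_L(t)=L(t)\,w_t/w(t)$.
\smallskip\par
(iii) Let $y$ be the solution with $y_s=\psi$, and normalize $w(s)=1$. Let $e^{\eta T_1}=2$, take $T\ge s+T_1$, and call $c_T:=y(T)/w(T)$. By Lemma \ref{lema:squeeze}(ii),
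\[
 e^{\mu(t-s)}\n{y_t-c_Tw_t}\le\n{\psi}+|c_T|\qquad\text{for }t\in[s,T]\,.
\]
At $t=s+T_1$ we have $e^{\mu T_1}w(t)\ge2$, and hence $|c_T|\le\n{\psi}+e^{\mu T_1}\n{y_{s+T_1}}\le C\n{\psi}$, with $C$ independent of $s$ and $T$. Letting $T\to\infty$ along a sequence, we find $\pi_s(\psi)\in\R$ such that
\[
 |\pi_s(\psi)|\le C\n{\psi}\,,\qquad
 \n{y_t-\pi_s(\psi)\,w_t/w(s)}\le(C+1)\,e^{-\mu(t-s)}\n{\psi}\quad\text{for }t\ge s\,.
\]
This number is unique, since $e^{\mu t}w(t)\to\infty$. Therefore, the maps $\psi\mapsto\pi_s(\psi)\,w_s/w(s)$ are uniformly bounded linear projections which commute with the evolution, and their kernels are uniformly contracted. Since $\n{w_t}=w(t)$, the conditions on $\rho_L$ are sufficient.
\par
Conversely, assume that there is a dichotomy. If its unstable bundle is trivial, then $w$ decays at a uniform exponential rate. Otherwise, that bundle is spanned by $w_t$, by (i), and $w$ grows at a uniform exponential rate.
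\end{proof}

\section{The projectively d-concave case}\label{sec:3}
No restriction on the size of the delay is imposed in this section. Let $G\colon\mC_I\to\R$ be $C^3$. A pair $(w,n)\in\mC\times\mC$ is {\em normalized\/} if $w>0$, $w(0)=1$ and $n(0)=0$. For such a pair and $\vp\in\mC_I$, we define
\begin{equation}\label{eq:SG}
\begin{split}
 \mS G(\vp;w,n)&:=\frac{d^3}{db^3}\Big|_{b=0}\,G\Big(\vp+\frac{b\,w}{1-b\,n}\Big)\\
 &\;=D^3G(\vp)[w,w,w]+6\,D^2G(\vp)[w,wn]+6\,DG(\vp)[wn^2]\,.
\end{split}
\end{equation}

\begin{defi}
The functional $G$ is {\em projectively d-concave\/} on $J$ (or on $I$) if $\mS G(\vp;w,n)\le0$ for all $\vp$ in $\mC_J$ (or in $\mC_I$) and all normalized pairs. An admissible map $F$ is {\em strictly projectively d-concave on $J$\/} if each $F(t,\cdot)$ is $C^3$ and there is $\delta>0$ such that $\mS(F(t,\cdot))(\vp;w,n)\le-6\delta$ for all $t\in\R$, all $\vp\in\mC_J$ and all normalized pairs.
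\end{defi}
Note that $\mS G$ is linear in $G$, and that $\mS G=g'''(\vp(0))$ if $G(\vp)=g(\vp(0))$. The next lemma turns this infinitesimal condition into an inequality for four histories.

\begin{lema}\label{lema:four}
Assume that $\mS G\le-6\delta$ on $\mC_J$ for some $\delta\ge0$.
\begin{itemize}
\item[\rm(i)] If $\vp\in\mC_J$, $\psi\ge0$ and $\psi(0)=0$, then $DG(\vp)\,\psi\le0$.
\item[\rm(ii)] Let $\Phi=(\vp^1,\dots,\vp^4)\in(\mC_J)^4$ take values in $\mO$, with $\chi(\Phi(\theta))\ge\chi(\Phi(0))$ for all $\theta\in[-r,0]$. Then $[\Phi(0);(G(\vp^1),\dots,G(\vp^4))]\le-\delta$.
\end{itemize}
\end{lema}
\begin{proof}
(i) For $w=1$ and $n=k\sqrt\psi$, the expression \eqref{eq:SG} is a polynomial in $k$ of degree at most two, and the coefficient of $k^2$ is $6\,DG(\vp)\,\psi$. This polynomial is bounded from above.
\smallskip\par
(ii) We apply Lemma \ref{lema:interp} with $\xi:=\Phi(0)$, and define $P(x)(\theta):=H_{\Phi(\theta)}(x)$. Then $P\colon[\xi_1,\xi_4]\to\mC_J$ is a smooth curve, with $P(\xi_i)=\vp^i$ and $P(x)(0)=x$. For fixed $x$, the functions $w:=P'(x)$ and $n:=P''(x)/(2w)$ form a normalized pair. In addition, $P'''(x)=6wn^2+w\sigma$, where $\sigma(\theta):=SH_{\Phi(\theta)}(x)$ satisfies $\sigma\ge0$ and $\sigma(0)=0$. By the chain rule and (i),
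\[
 (G\circ P)'''(x)=\mS G(P(x);w,n)+DG(P(x))[w\sigma]\le-6\delta\,.
\]
The quantity to be estimated is a third divided difference of $G\circ P$, so (ii) follows.
\end{proof}

We say that a map $F$ regular on $J$ satisfies {\bf Q} if there is $\delta>0$ such that the conclusion of Lemma \ref{lema:four}(ii) holds for all the functionals $F(t,\cdot)$. Strict projective d-concavity implies {\bf Q}, and {\bf Q} is inherited by the limits of time shifts. The following minimum principle says that a cross ratio which reaches a record low keeps on decreasing.

\begin{prop}\label{prop:minimum}
Let $F$ be regular on $J$ and satisfy {\bf Q}. Let $x^1<\dots<x^4$ be defined on $[s-r,T)$ and be solutions in $J$ of \eqref{eq:fde} on $[s,T)$. If $X:=(x^1,\dots,x^4)$ satisfies $\chi(X(t))\ge\chi(X(s))$ for $t\in[s-r,s]$, then $[X(t);X'(t)]\le-\delta$ for all $t\in[s,T)$.
\end{prop}
\begin{proof}
The function $d(t):=[X(t);X'(t)]$ is continuous on $[s,T)$, and $d(s)\le-\delta$ by {\bf Q}. If $d<0$ on $[s,t)$, then $\chi(X)$ decreases there, by \eqref{eq:logchi}. So, its minimum over $[t-r,t]$ is attained at $t$, and {\bf Q} gives $d(t)\le-\delta$. Hence, $d$ has no first zero, and $d\le-\delta$ throughout.
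\end{proof}

\begin{teor}\label{th:three}
Let $F$ be admissible and strictly projectively d-concave on $J$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq:fde} has at most three uniformly separated entire solutions in $J$.
\item[\rm(ii)] Let $l<m<u$ be solutions in $J$ for $t\ge s$, uniformly separated on $[s-r,\infty)$. Then, every neighborhood of $m_s$ contains a datum whose solution either meets $u$ in finite time or approaches it exponentially fast. The same holds with $l$ instead of $u$. In particular, $m$ is Lyapunov unstable.
\end{itemize}
\end{teor}
\begin{proof}
(i) Assume that $X=(x^1,\dots,x^4)$ consists of four such solutions, in increasing order. Then $q:=\chi(X)$ is $C^1$ and $q_0:=\inf q>0$. We choose $s_j$ with $q(s_j)\le q_0+1/j$, and a minimum point $t_j$ of $q(t)+(t-s_j)^2/j$. Then $q(t_j)\to q_0$ and $|q'(t_j)|\le2/j$. So, $[X(t_j);X'(t_j)]\to0$, by \eqref{eq:logchi}.
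\par
Along a subsequence, the histories $X_{t_j}$ converge uniformly to some $\Phi=(\vp^1,\dots,\vp^4)$ with values in $\mO$, and $\chi(\Phi(\theta))\ge q_0=\chi(\Phi(0))$. Since $F$ is bounded and Lipschitz,
\[
 [X(t_j);X'(t_j)]=[\Phi(0);(F(t_j,\vp^1),\dots,F(t_j,\vp^4))]+o(1)\le-\delta+o(1)\,.
\]
This is a contradiction.
\smallskip\par
(ii) Let $c>0$ be a lower bound for $m-l$ and $u-m$. For $k>0$, the equality $\chi(l_s,m_s,\vp,u_s)\equiv k$ determines a unique $\vp\in\mC_J$ with $m_s<\vp<u_s$, and $\vp\to m_s$ as $k\to\infty$. Let $x$ be the solution with $x_s=\vp$. As long as $m<x<u$, Proposition \ref{prop:minimum} and \eqref{eq:logchi} give
\[
 \frac{(m-l)(u-x)}{(x-m)(u-l)}\,(t)\le k\,e^{-\delta c^2(t-s)}\,.
\]
Hence, $x$ cannot meet $m$ before it meets $u$; and, if it never meets $u$, then $u-x$ decays exponentially. For $l$, we use the quadruple $(l,x,m,u)$, whose cross ratio has the factor $x-l$ in its numerator and $m-x$ in its denominator.
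\end{proof}

\subsection{Some projectively d-concave functionals}\label{subsec:examples}
If $G(\vp)=\int\vp\,d\nu$ for a signed measure $\nu$, then $\mS G=6\int wn^2\,d\nu$. So, $G$ is projectively d-concave if and only if $\nu\le0$ on $[-r,0)$. In particular, Theorem \ref{th:three} applies to the forced delayed oscillator
\[
 x'(t)=a(t)\,x(t)-x(t)^3-b(t)\,x(t-\tau(t))+p(t)
\]
for any bounded and uniformly continuous $a$, $p$, $b\ge0$ and $\tau\ge0$.
\par
Now let $G(\vp)=-g(\vp(0))\,h(\vp(-\tau))$, with $\tau\in(0,r]$. We call $p:=w(-\tau)>0$ and $q:=n(-\tau)\in\R$, and evaluate $g$ at $x:=\vp(0)$ and $h$ at $y:=\vp(-\tau)$. Then
\[
 \mS G=-g'''h-3p\,g''h'-3p^2g'h''-p^3g\,h'''-6pq\,(g'h'+p\,g\,h'')-6pq^2g\,h'\,.
\]
If $g>0$ and $h'>0$, we can maximize in $q$. We find that $G$ is projectively d-concave if and only if
\[
 g'''h+6p\,h'\sqrt g\,(\sqrt g\,)''+p^3g\,h'\,Sh\ge0\qquad\text{for all $x$, $y$ and $p>0$}\,.
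\]
For $g=1$, the condition is $Sh\ge0$. On $I=(0,\infty)$, it holds for the Holling type II response $y/(b+y)$, which is a M\"obius map. It fails for the type III response $y^2/(b+y^2)$, whose Schwarzian derivative is $-3/(2y^2)$. Finally,
\begin{equation}\label{eq:x2y}
 \mS G=-6p\,(1+qx)^2\le0\qquad\text{for }G(\vp)=-\vp(0)^2\vp(-\tau)\,,
\end{equation}
while $\mS G=-6pq\,(1+qx)$ changes sign for $G(\vp)=-\vp(0)\,\vp(-\tau)$.

\subsection{An analogue for equations with diffusion}
The same mechanism works for any operator with a maximum principle, provided that the third derivative has the opposite sign. The next result is a third order counterpart of the classical fact that a convex nonlinearity allows no three ordered solutions \cite{fujita}. It is not needed in the rest of the paper.

\begin{prop}
Let $\mD$ be a linear space of bounded functions on a set $Z$, and let $A$ be a linear map from $\mD$ to the bounded functions on $Z$. Assume that $\limsup_j Ah(z_j)\ge0$ whenever $h\in\mD$, $h\ge0$ and $h(z_j)\to0$. If $g(z,\cdot)$ is $C^3$ and $g_{uuu}\ge6\delta>0$ on $Z\times J$, then $Au+g(z,u)=0$ has at most three ordered and uniformly separated solutions in $\mD$ with values in $J$.
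\end{prop}
\begin{proof}
Let $U=(u^1,\dots,u^4)$ consist of four of them, in increasing order. We take $(z_j)$ with $U(z_j)\to\xi\in\mO$ and $\chi(\xi)=\inf\chi(U)$. The function $h(z):=[\xi;U(z)]$ belongs to $\mD$, and $h(z_j)\to[\xi;\xi]=0$. It is a third divided difference of the map $H_{U(z)}$ of Lemma \ref{lema:interp}. The third derivative of this map is nonnegative, since $H_{U(z)}'>0$ and $SH_{U(z)}\ge0$. So, $h\ge0$. But
$Ah(z_j)=[U(z_j);AU(z_j)]+o(1)\le-\delta+o(1)$, which is impossible.
\end{proof}
The hypothesis holds for $A=\Delta-\partial_t$ on $\R\times\R^d$, if $\mD$ consists of the functions $h$ for which $h$, $h_t$, $\nabla h$ and $D^2h$ are bounded and uniformly continuous. Indeed, a subsequence of the translates $h(\cdot+z_j)$ converges, together with these derivatives, to a function with a minimum at the origin.

\section{The necessity of projective d-concavity}\label{sec:4}
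Let $\mF$ be the set of maps $f\colon\R\times\R\to\R$ such that $f$, $f_x$, $f_{xx}$ and $f_{xxx}$ are bounded and uniformly continuous on $\R\times[-R,R]$ for all $R>0$, and $\sup f_{xxx}<0$. These maps are coercive and strictly d-concave in the sense of \cite{dno}.

\begin{teor}\label{th:dichotomy}
Let $G\colon\mC_I\to\R$ be $C^3$ and admissible.
\begin{itemize}
\item[\rm(i)] Assume that $G$ is projectively d-concave on $I$. Then, for every $f\in\mF$, every bounded and uniformly continuous $c\ge0$ and every $J$, equation \eqref{eq:intro} has at most three uniformly separated entire solutions in $J$, and the middle one of any three is unstable.
\item[\rm(ii)] Assume that it is not, and let $T>r$. Then, there is a smooth $T$-periodic function $c_0>0$ with the following property. For every small enough $\ep>0$ and every $N\in\N$ there is a $T$-periodic $f\in\mF$ such that \eqref{eq:intro}, with $c=\ep c_0$, has $N$ uniformly separated, $T$-periodic, attractive hyperbolic solutions.
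\end{itemize}
\end{teor}
\begin{proof}
Assertion (i) follows from Theorem \ref{th:three}, since $\mS$ is linear. To prove (ii), we first construct a d-concave map for which the equation has a continuum of periodic solutions, and then perturb it.
\smallskip\par
{\em Step 1: a family of periodic functions.} We have $\mS G(\vp;w,n)>0$ for some $\vp\in\mC_I$ and some normalized pair. Since \eqref{eq:SG} is continuous and $T>r$, we can assume that $\vp$, $w$ and $n$ are restrictions of smooth $T$-periodic functions, denoted in the same way, with $\vp(\R)\subset I$ and $w>0$. For a $T$-periodic $C^1$ function $q$, to be chosen below, and $\ep\in[0,1]$, we define
\begin{equation}\label{eq:U}
 U^\ep(t,a):=\vp(t)+\frac{b\,w(t)}{1-b\,n(t)}\,,\qquad\text{where }b=a+\ep\,q(t)\,a^3\,.
\end{equation}
There are $a_0,d>0$, independent of $t$ and $\ep$, such that $U^\ep(t,\cdot)$ is an increasing diffeomorphism of $[-a_0,a_0]$ onto a subinterval of $I$ which contains $[\vp(t)-d,\vp(t)+d]$. Let $A^\ep(t,\cdot)$ be its inverse. On the strip $\Sigma:=\{(t,x)\,|\;|x-\vp(t)|\le d\}$, we define
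\[
 p^\ep(t,x):=(\partial_tU^\ep)(t,A^\ep(t,x))\,,\qquad
 g^\ep(t,x):=G\big(\theta\mapsto U^\ep(t+\theta,A^\ep(t,x))\big)\,.
\]
These maps are $T$-periodic. They and their $x$-derivatives up to order three are continuous in $(\ep,t,x)$.
\par
The function $\sigma(t):=g^0_{xxx}(t,\vp(t))$ does not depend on $q$. Since $A^0(0,x)=x-\vp(0)$, we have $\sigma(0)=\mS G(\vp;w,n)>0$. Hence, by concentrating its mass near $0$, we can find a smooth $T$-periodic $c_0>0$ such that the mean value $\kappa$ of $c_0\,\sigma w^2$ is positive. We choose $q$ with $6q'=c_0\,\sigma w^2-\kappa$.
\smallskip\par
{\em Step 2: a continuum of periodic solutions.} Let $f^\ep:=p^\ep-\ep c_0\,g^\ep$. By construction, $U^\ep(\cdot,a)$ solves $x'=f^\ep(t,x)+\ep c_0(t)\,G(x_t)$ if $|a|$ is small.
\par
Since $\partial_tU^\ep=p^\ep(t,U^\ep)$, the chain rule for the Schwarzian derivative with respect to $a$ gives
$\partial_t(SU^\ep)=p^\ep_{xxx}(t,U^\ep)\,(U^\ep_a)^2$. At $a=0$ we have $SU^\ep=6\ep q$ and $U^\ep_a=w$. So, $w^2p^\ep_{xxx}(t,\vp(t))=6\ep q'$, and
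\[
 w(t)^2f^\ep_{xxx}(t,\vp(t))=\ep\,\big(6q'-c_0\,\sigma w^2+o(1)\big)=-\ep\,(\kappa+o(1))
\]
as $\ep\to0$, uniformly in $t$. This is negative if $\ep>0$ is small.
\smallskip\par
{\em Step 3: the linearized equations.} Let $B$ be a bound, independent of $\ep$, for $|f^\ep_x|$ on $\Sigma$ and for $|\partial_t\log U^\ep_a|$ on $\R\times[-a_0,a_0]$. We use Subsection \ref{subsec:linear} with $\mu:=B+3$ and $\eta:=1$. We fix $\ep>0$ small enough for Step 2 and such that
\[
 \ep\,c_0(t)\n{DG(U^\ep(\cdot,a)_t)}\le\min\{1,1/(3r)\}\qquad\text{for $t\in\R$ and $|a|\le a_0$}\,,
\]
and we drop $\ep$ from $U$ and $A$. For small $|a|$ and $k\in[0,1]$, the functionals
\[
 L^k(t)\,\psi:=\big(f^\ep_x(t,U(t,a))-k\big)\,\psi(0)+\ep\,c_0(t)\,DG(U(\cdot,a)_t)\,\psi
\]
satisfy \eqref{eq:nonosc}. Let $\rho^k:=\rho_{L^k}$. The positive periodic function $U_a(\cdot,a)$ is a principal solution for $L^0$. So, $\rho^0$ is periodic with zero mean.
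\par
Now, $\rho^k(t)=L^k(t)\,\psi^k$, where $e^{\mu\theta}\psi^k(\theta)=\exp\big(-\int_{t+\theta}^t(\rho^k+\mu)\big)$. Since $\rho^k+\mu>0$, we have $\|\psi^k-\psi^0\|\le r\,\|\rho^k-\rho^0\|_\infty$. Hence,
\[
 \|\rho^k-\rho^0+k\|_\infty\le\tfrac13\,\|\rho^k-\rho^0\|_\infty\,.
\]
This gives $\|\rho^k-\rho^0\|_\infty\le3k/2$, and then $\rho^k\le\rho^0-k/2$. By Proposition \ref{prop:linear}(iii), the equation $y'=L^k(t)\,y_t$ is attractive hyperbolic for $k\in(0,1]$.
\smallskip\par
{\em Step 4: breaking the continuum.} We reduce $d$ to get $f^\ep_{xxx}<0$ on $\Sigma$. We take $\omega$ so large that the graphs of $U(\cdot,a_j)$, with $a_j:=2\pi j/\omega$ and $j=1,\dots,N$, lie in the interior of $\Sigma$. On $\Sigma$, we define
\[
 f(t,x):=f^\ep(t,x)-\frac k\omega\,\sin(\omega A(t,x))\;U_a(t,A(t,x))\,,
\]
with $k\in(0,1]$ so small that $f_{xxx}<0$ there. Outside $\Sigma$, we extend $f(t,\cdot)$ by its Taylor polynomials of degree three at $\vp(t)\pm d$. Then $f\in\mF$. Along $U(\cdot,a_j)$, the added term vanishes and its $x$-derivative is $-k$. So, these $N$ functions are solutions, and Step 3 applies to their variational equations.
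\end{proof}

For a linear feedback with one delay, the coefficient can be any prescribed constant.
\begin{coro}
Let $\beta\in\R$ and $r>0$. If $\beta\le0$, then $x'(t)=f(t,x(t))+\beta\,x(t-r)$ has at most three uniformly separated bounded entire solutions for every $f\in\mF$. If $\beta>0$, then for every $N\in\N$ there is a $2r$-periodic $f\in\mF$ for which it has $N$ uniformly separated, exponentially stable, $2r$-periodic solutions.
\end{coro}
\begin{proof}
The first assertion follows from Theorem \ref{th:dichotomy}(i). For the second one, we define $U$ by \eqref{eq:U} with $\ep=1$, $\vp=0$, $w=1$, $n(t)=\cos(\pi t/r)$ and $q(t)=(\beta r/\pi)\sin(2\pi t/r)$. We define $p$ and $g$ as in Step 1, for $G(\psi)=\psi(-r)$. Since $q(t-r)=q(t)$ and $n(t-r)=-n(t)$, we get $g(t,x)=x/(1+2n(t)\,x)$. So, $f^1:=p-\beta g$ satisfies
\[
 f^1_{xxx}(t,0)=6\,q'(t)-24\,\beta\,n(t)^2=-12\,\beta<0\,,
\]
and we can repeat Step 4. The resulting variational equations $y'(t)=(f^1_x-k)\,y(t)+\beta\,y(t-r)$ satisfy the comparison principle. For small $\gamma>0$, they have the positive supersolution $e^{-\gamma t}U_a(t,a_j)$. Hence, they are exponentially stable.
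\end{proof}

\section{The nonoscillatory case}\label{sec:5}
An admissible map $F$ is {\em nonoscillatory on $J$\/} if there are $\mu,\eta>0$ such that $DF(t,\vp)\,\psi\ge(\eta-\mu)\,\psi(0)$ for all $t\in\R$, $\vp\in\mC_J$ and $\psi\in\mK$. This implies the following property, which makes sense for regular maps and is inherited by the limits of time shifts:
\begin{itemize}
\item[{\bf N}] $F(t,\vp)-F(t,\tilde\vp)\ge(\eta-\mu)(\vp(0)-\tilde\vp(0))$ if $\vp,\tilde\vp\in\mC_J$ and $\vp-\tilde\vp\in\mK$.
\end{itemize}
Under {\bf N}, the difference of two solutions in $J$ is squeezed.

\begin{nota}\label{rm:threshold}
Let $F(t,\vp)=f(t,\vp(0),\vp(-\tau(t)))$ with $0\le\tau\le r$. Assume that $f_x\ge-\ell$ and $|f_y|\le\kappa$ on $\R\times J\times J$, with $\ell\ge0$. If $\kappa\,r\,e^{1+\ell r}<1$, then $F$ is nonoscillatory, with $\mu:=\ell+1/r$ and $\eta:=1/r-\kappa e^{\mu r}$. The constant cannot be improved: if $\kappa\,r\,e^{1+\ell r}>1$, then $y'(t)=-\ell y(t)-\kappa y(t-r)$ has no real characteristic root.
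\end{nota}

\begin{teor}\label{th:reduction}
Let $F$ be regular on $J$ and satisfy {\bf N}, and assume that \eqref{eq:fde} has an entire solution in $J$.
\begin{itemize}
\item[\rm(i)] The entire solutions in $J$ are strictly ordered, and there are a lowest one $l$ and a highest one $u$. Each point of $\mR:=\{(t,\xi)\,|\;l(t)\le\xi\le u(t)\}$ lies on exactly one of them, which depends continuously on the point. They are the solutions of an ODE $x'=v(t,x)$ on $\mR$, with $v$ continuous and Lipschitz in $x$.
\item[\rm(ii)] If {\bf Q} holds, then all the third divided differences of $v(t,\cdot)$ are at most $-\delta$.
\item[\rm(iii)] Assume that {\bf Q} holds and that there are three uniformly separated entire solutions in $J$. Then they are $l$, $u$, and a solution $m$ between them. Any other entire solution $x$ in $J$ satisfies $x-m\to0$ as $t\to-\infty$. As $t\to\infty$, it satisfies $x-u\to0$ if $x>m$, and $x-l\to0$ if $x<m$.
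\end{itemize}
\end{teor}
\begin{proof}
(i) Let $x\ne\tilde x$ be entire solutions in $J$. By Lemma \ref{lema:squeeze}(iii) and forward uniqueness, $x_t-\tilde x_t\in\pm\mK\setminus\{0\}$ for all $t$. So, they are strictly ordered, and $\n{x_t-\tilde x_t}=|x(t)-\tilde x(t)|$. The set of entire solutions in $J$ is compact for the locally uniform convergence, and hence $l$ and $u$ exist.
\par
Assume that $l<u$. For $s\in\R$ and $a\in[0,1]$, let $y^{s,a}$ be the solution with datum $(1-a)\,l_s+a\,u_s$ at time $s$. The difference of two of these data is a multiple of $u_s-l_s\in\mK$. By Lemma \ref{lema:squeeze}(i), these solutions cannot meet each other while they remain in $J$. In particular, they stay between $l$ and $u$, and so they remain in $J$ for all $t\ge s$. Therefore, for $t_0>s$, the map $a\mapsto y^{s,a}(t_0)$ is an increasing homeomorphism from $[0,1]$ onto $[l(t_0),u(t_0)]$.
\par
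Given $(t_0,\xi)\in\mR$, we choose $a=a(s)$ with $y^{s,a}(t_0)=\xi$. Any limit as $s\to-\infty$ is an entire solution $x$ in $J$ through $(t_0,\xi)$. Its uniqueness and the compactness yield the continuous dependence. We define $v(t_0,\xi):=F(t_0,x_{t_0})$. This map is Lipschitz in $\xi$ by the equality of the first paragraph.
\smallskip\par
(ii) Let $\xi\in\mO$ have its entries in $[l(t_0),u(t_0)]$, and choose $a_i$ with $y^{s,a_i}(t_0)=\xi_i$. The four initial data have constant cross ratio $\chi(a_1,\dots,a_4)$. So, Proposition \ref{prop:minimum} shows that the third divided difference of the four velocities at $t_0$ is at most $-\delta$. These velocities tend to $v(t_0,\xi_i)$ as $s\to-\infty$.
\smallskip\par
(iii) Let $c>0$ be a lower bound for the distances between the three solutions. Let $X=(x^1,\dots,x^4)$ consist of them and $x$, in increasing order. Whatever the position of $x$, we have $(x^3-x^1)(x^4-x^2)\ge c^2$. By (ii) and \eqref{eq:logchi}, $\chi(X)\to\infty$ as $t\to-\infty$ and $\chi(X)\to0$ as $t\to\infty$. The first limit forces $x^3-x^2\to0$. So, $x$ is $x^2$ or $x^3$, and it approaches the middle solution. In particular, the outer ones are $l$ and $u$. The second limit forces $(x^2-x^1)(x^4-x^3)\to0$. One of these two factors is at least $c$, and hence the other one tends to $0$.
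\end{proof}

Let $F$ be admissible and nonoscillatory on $J$. For an entire solution $x$ in $J$, we denote by $\rho_x$ the function $\rho_L$ associated to $L(t)=DF(t,x_t)$. If $\tilde x$ is another one, then $|\tilde x-x|$ is a principal solution of a nonoscillatory equation:
\begin{equation}\label{eq:secant}
 (\log|\tilde x-x|)'=\rho_L\qquad\text{for}\quad
 L(t):=\int_0^1DF\big(t,x_t+\lambda(\tilde x_t-x_t)\big)\,d\lambda\,.
\end{equation}

\begin{teor}\label{th:hyperbolic}
Let $F$ be admissible, nonoscillatory and strictly projectively d-concave on $J$. Then \eqref{eq:fde} has at most three hyperbolic solutions in $J$. It has three if and only if it has three uniformly separated entire solutions in $J$. In this case they are $l<m<u$, the solutions $l$ and $u$ are attractive, and $m$ is a saddle.
\end{teor}
\begin{proof}
We can assume that $l<u$. By \eqref{eq:secant} and Proposition \ref{prop:linear}(ii), the map $v(t,\cdot)$ has derivative $\rho_x(t)$ at $x(t)$. Let $x$, $y$ and $z$ be different entire solutions in $J$, and let $W:=|y-x|\,|z-x|/|z-y|$. We apply \eqref{eq:identity} to $v(t,\cdot)$, and use Theorem \ref{th:reduction}(ii). Taking $a=x(t)$, $c=y(t)$ and letting $b\to a$, we obtain the first inequality below for $d=z(t)$, and the second one as $d\to c$:
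\begin{equation}\label{eq:rates}
 \frac{\rho_x-(\log W)'}{(y-x)(z-x)}\le-\delta\,,\qquad\quad
 \rho_x+\rho_y\le2\,(\log|y-x|)'\,.
\end{equation}
\par
If $l<x<u$, we take $y=l$ and $z=u$. Then $W$ is bounded and $\rho_x\ge(\log W)'$. So, the principal solution along $x$ is bounded in the past, and $x$ is not attractive. Hence, only $l$ and $u$ can be attractive. If $x$ and $y$ were both saddles, the second inequality would make $|y-x|$ unbounded. So, there are at most three hyperbolic solutions.
\par
If $l<m<u$ are uniformly separated, then $\log W$ is bounded for any permutation of them. The first inequality shows that $\rho_l$ and $\rho_u$ are negative in mean and that $\rho_m$ is positive in mean. Proposition \ref{prop:linear}(iii) gives the stated types.
\par
Conversely, assume that there are three hyperbolic solutions. Then they are $l$ and $u$, which are attractive, and a saddle $m$. Suppose that $\inf(u-m)=0$. Since $(\log(u-m))'$ is bounded, $u-m$ is arbitrarily small on arbitrarily long intervals. By Proposition \ref{prop:linear}(ii), so is $|\rho_u-\rho_m|$. This is impossible, since $\rho_u-\rho_m$ is negative in mean. The same argument applies to $m-l$.
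\end{proof}

\section{Asymptotically projectively d-concave transition equations}\label{sec:6}
We now regard
\begin{equation}\label{eq:tran}
 x'(t)=F(t,x_t)
\end{equation}
as a transition from a past equation $x'=F_-(t,x_t)$ to a future equation $x'=F_+(t,x_t)$. We fix $J=[\alpha,\beta]$ and assume:
\begin{itemize}
\item[{\bf Fd1}] $F$, $F_-$ and $F_+$ are admissible and nonoscillatory on $J$, with the same $\mu$ and $\eta$.
\item[{\bf Fd2}] $F-F_\pm\to0$ and $\n{DF-DF_\pm}\to0$ as $t\to\pm\infty$, uniformly on $\mC_J$.
\item[{\bf Fd3}] For $\vp\in\mC_J$, $F(t,\vp)\ge0$ if $\vp(0)=\alpha$, and $F(t,\vp)\le0$ if $\vp(0)=\beta$.
\item[{\bf Fd4}] $F_-$ and $F_+$ are strictly projectively d-concave on $J$.
\item[{\bf Fd5}] Each equation $x'=F_\pm(t,x_t)$ has three hyperbolic solutions $l_\pm<m_\pm<u_\pm$ in $J$.
\end{itemize}
By {\bf Fd3}, a solution with datum in $\mC_J$ remains in $J$: with the extension of Subsection \ref{subsec:adm}, $x'\le0$ whenever $x\ge\beta$ and $x'\ge0$ whenever $x\le\alpha$. All the solutions in this section are in $J$. Theorem \ref{th:hyperbolic} provides a lower bound $c>0$ for $m_\pm-l_\pm$ and $u_\pm-m_\pm$. We say that $x$ {\em approaches\/} $u_\pm$ if $x-u_\pm\to0$ as $t\to\pm\infty$, and similarly for $l_\pm$ and $m_\pm$.
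\par
The following limit procedure will be used several times. Let $t_j\to\pm\infty$ and $T_j\to\infty$, and let $y^j$ solve \eqref{eq:tran} on $[t_j-T_j,\infty)$. Along a subsequence, $F_\pm(\cdot+t_j,\cdot)$ converges to a regular map $F^*$ satisfying {\bf N} and {\bf Q}. Along a further one, the shifts by $t_j$ of $y^j$, $l_\pm$, $m_\pm$ and $u_\pm$ converge to entire solutions $y^*$, $l^*$, $m^*$ and $u^*$ of $x'=F^*(t,x_t)$. The last three are uniformly separated, with gaps at least $c$. So, Theorem \ref{th:reduction}(iii) describes $y^*$.

\begin{lema}\label{lema:trap}
For each $\ep>0$ there is $T(\ep)>0$ with the following property. If $\pm t\ge T(\ep)$, $x$ solves \eqref{eq:tran} on $[t-T(\ep),\infty)$, and $|x-u_\pm|\le c/2$ on $[t-T(\ep),t]$, then $|x(t)-u_\pm(t)|<\ep$. The same holds for $l_\pm$.
\end{lema}
\begin{proof}
Otherwise, the limit procedure gives a solution $y^*$ with $|y^*-u^*|\le c/2$ on $(-\infty,0]$ and $|y^*(0)-u^*(0)|\ge\ep$. By Theorem \ref{th:reduction}(iii), the first property forces $y^*=u^*$, which contradicts the second one.
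\end{proof}

Let $T_0:=T(c/4)$. We say that $x$ is {\em trapped by $u_\pm$ at time $t$}, where $\pm t\ge T_0$, if it solves \eqref{eq:tran} on $[t-T_0,\infty)$ and $|x-u_\pm|<c/2$ on $[t-T_0,t]$. This is an open condition. By Lemma \ref{lema:trap} and continuity, a solution trapped by $u_+$ remains trapped at all later times, and hence it approaches $u_+$. A solution trapped by $u_-$ remains trapped up to time $-T_0$. The same holds for $l_\pm$.

\begin{teor}\label{th:limits}
Assume {\bf Fd1}--{\bf Fd5}.
\begin{itemize}
\item[\rm(i)] Every solution of \eqref{eq:tran} approaches one of $l_+$, $m_+$ and $u_+$. At most one entire solution approaches $m_+$.
\item[\rm(ii)] There is exactly one entire solution $l_F$ which approaches $l_-$, and exactly one entire solution $u_F$ which approaches $u_-$. They are the lowest and the highest entire solutions, and all the other ones approach $m_-$.
\item[\rm(iii)] An entire solution is attractive hyperbolic if and only if it approaches neither $m_-$ nor $m_+$. It is a saddle if and only if it approaches both. Otherwise, it is not hyperbolic.
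\end{itemize}
\end{teor}
\begin{proof}
Assume that a solution $x$ does not approach $m_+$. Then the limit procedure, with $y^j=x$ and suitable $t_j\to\infty$, gives $y^*\ne m^*$. By Theorem \ref{th:reduction}(iii), $y^*$ is within $c/4$ of $l^*$ or of $u^*$ on some interval of length $T_0$. So, $x$ is trapped by $l_+$ or $u_+$, and it approaches that solution.
\par
Assume that an entire solution $x$ does not approach $m_-$. The same argument shows that it is trapped by one of $l_-$ and $u_-$ at a sequence of times tending to $-\infty$. So, it is trapped by that solution at all times $t\le-T_0$, and it approaches it by Lemma \ref{lema:trap}.
\par
Let $y^j$ be the solution of \eqref{eq:tran} with datum $(u_-)_{-j}$ at time $-j$. By {\bf Fd2} and Gronwall's inequality, it is trapped by $u_-$ at time $-j+T_0$ if $j$ is large. Any limit of $(y^j)$ is an entire solution $u_F$ with $|u_F-u_-|\le c/2$ on $(-\infty,-T_0]$, and hence it approaches $u_-$. We construct $l_F$ in the same way.
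\par
Now let $z$ be one of the six solutions in {\bf Fd5}, and let $\rho_z$ refer to its own equation. Let $x$ and $\tilde x$ be entire solutions of \eqref{eq:tran} which approach $z$. By {\bf Fd2}, \eqref{eq:secant} and Proposition \ref{prop:linear}(ii),
\[
 \rho_x-\rho_z\to0\,,\qquad\text{and}\qquad(\log|\tilde x-x|)'-\rho_z\to0\quad\text{if }\tilde x\ne x\,,
\]
at the corresponding end of $\R$. If $z$ is $l_-$, $u_-$ or $m_+$, the second limit would make $\tilde x-x$ unbounded, by Theorem \ref{th:hyperbolic}. This proves the uniqueness assertions. The ordering given by Theorem \ref{th:reduction}(i) completes (ii).
\par
Finally, the first limit shows that $\rho_x$ is negative (or positive) in mean if and only if this holds for the two solutions approached by $x$. So, (iii) follows from Proposition \ref{prop:linear}(iii).
\end{proof}

\begin{teor}\label{th:cases}
Assume {\bf Fd1}--{\bf Fd5}. Then exactly one of the following holds.
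\begin{itemize}
\item {\sc Case A}: $l_F$ approaches $l_+$, $u_F$ approaches $u_+$, and exactly one entire solution $m_F$ approaches $m_+$. These three are uniformly separated and are the only hyperbolic solutions. The outer ones are attractive, and $m_F$ is a saddle.
\item {\sc Case B1}: $l_F$ approaches $m_+$, and all the other entire solutions approach $u_+$. The only hyperbolic solution is $u_F$, and it is attractive.
\item {\sc Case B2}: $u_F$ approaches $m_+$, and all the other entire solutions approach $l_+$. The only hyperbolic solution is $l_F$, and it is attractive.
\item {\sc Case C1}: all the entire solutions approach $u_+$. The only hyperbolic solutions are $l_F$ and $u_F$, and they are attractive.
\item {\sc Case C2}: the same as {\sc Case C1}, with $l_+$ instead of $u_+$.
\end{itemize}
\end{teor}
\begin{proof}
The entire solutions are ordered, and at most one of them approaches $m_+$. So, the future limits of $(l_F,u_F)$ are $(l_+,u_+)$, $(m_+,u_+)$, $(l_+,m_+)$, $(u_+,u_+)$ or $(l_+,l_+)$. In the last four cases, the order determines the limits of all the other entire solutions.
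\par
In the first case, we use Theorem \ref{th:reduction}(i) to parametrize the entire solutions by their values in $[l_F(0),u_F(0)]$. Those trapped by $l_+$ and those trapped by $u_+$ form two disjoint, nonempty and open sets. These cannot cover the interval, and hence $m_F$ exists. The three solutions are strictly ordered and separated at both ends of $\R$, so they are uniformly separated. The assertions on hyperbolicity follow from Theorem \ref{th:limits}(iii).
\end{proof}

As for ODEs, tracking can be lost only through a collision of hyperbolic solutions.
\begin{teor}\label{th:saddle}
Let $\Lambda$ be a compact interval. Assume that the maps $F^\lambda$, $\lambda\in\Lambda$, satisfy {\bf Fd1}--{\bf Fd5} with the same $J$, $\mu$, $\eta$ and $F_\pm$. Assume also that {\bf Fd2} holds uniformly in $\lambda$, and that $\lambda\mapsto F^\lambda$ is continuous for the uniform norm on $\R\times\mC_J$. Then each one of {\sc Cases A}, {\sc C1} and {\sc C2} holds on an open subset of $\Lambda$.
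\par
If $\lambda_j\to\lambda_0$, and {\sc Case A} holds for all $\lambda_j$ but not for $\lambda_0$, then either $\lambda_0$ is in {\sc Case B1} and $m_{F^{\lambda_j}}-l_{F^{\lambda_j}}\to0$, or it is in {\sc Case B2} and $u_{F^{\lambda_j}}-m_{F^{\lambda_j}}\to0$. Both limits are locally uniform in $t$.
\end{teor}
\begin{proof}
The limit procedure also works if $y^j$ solves the equation for a parameter which depends on $j$. So, $T(\ep)$ can be taken independent of $\lambda$, and $|u_{F^\lambda}-u_-|\le c/2$ on $(-\infty,-T_0]$ for all $\lambda$. If $\lambda_j\to\lambda_0$, any limit of $(u_{F^{\lambda_j}})$ is an entire solution for $\lambda_0$ with the same bound, and hence it is $u_{F^{\lambda_0}}$. Thus, $u_{F^\lambda}$ depends continuously on $\lambda$, and so does $l_{F^\lambda}$. Since being trapped is an open condition, {\sc Cases A}, {\sc C1} and {\sc C2} are open.
\par
In the second assertion, it follows that $\lambda_0$ is in {\sc Case B1} or {\sc B2}. A limit of $(m_{F^{\lambda_j}})$ cannot be trapped by $l_+$ or $u_+$, since then $m_{F^{\lambda_j}}$ would be trapped for some large $j$. So, it approaches $m_+$. Hence, it is $l_{F^{\lambda_0}}$ in {\sc Case B1} and $u_{F^{\lambda_0}}$ in {\sc Case B2}.
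\end{proof}

\subsection{A population model with Allee effect and delayed competition}
Let us consider a population which needs encounters to reproduce, and whose breeding success is reduced by its present and past densities. A group of predators visits the habitat for a limited time. In rescaled variables, we take
\begin{equation}\label{eq:model}
 x'=-d(t)\,x+x^2\big(1-x-k(t)\,x(t-\tau(t))\big)-\lambda\,\Gamma(t)\,\frac{x^2}{1+x^2}\,.
\end{equation}
Here $d$, $k\ge0$ and $\tau\ge0$ are bounded and uniformly continuous, $d_0:=\inf d>0$, the function $\Gamma\ge0$ is continuous with compact support, and $\lambda\in[0,1]$. Let $F^\lambda$ be the corresponding functional, and let $F_\pm:=F^0$.
\par
By \eqref{eq:x2y}, $\mS(F^0(t,\cdot))\le-6$. Since $0$ is a solution, Theorem \ref{th:three} applies as follows, whatever the delay. Without predators, at most two bounded entire solutions are uniformly separated from each other and bounded below by a positive constant; and, if there are two, then the lower one is unstable.
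\par
To show that all the hypotheses of this section can be checked by hand, we assume that $d\le1/10$, $k\le1/5$, $\tau\le r:=2/5$ and $\Gamma\le2$, and take $J:=[0,1]$. Conditions {\bf Fd2}, {\bf Fd3} and {\bf Fd4} are clear. Remark \ref{rm:threshold} applies with $\ell=3$ and $\kappa=1/5$, since $(2/25)\,e^{11/5}<1$. This gives {\bf Fd1}.
\par
Let us check {\bf Fd5}. For $\vp\in\mC_J$, we have $F^0(t,\vp)>0$ if $2/5\le\vp(0)\le1/2$, and
\begin{equation}\label{eq:decay}
 F^\lambda(t,\vp)\le-(d_0/2)\,\vp(0)\qquad\text{if }\vp(0)\le d_0/2\,.
\end{equation}
So, for $\lambda=0$, the solutions with datum $1$ remain in $[1/2,1]$. Letting the initial time tend to $-\infty$, we get an entire solution in that interval. By Theorem \ref{th:reduction}(i), there is an entire solution through $(j,2/5)$ for each $j\in\N$. The sign conditions keep it in $[d_0/2,2/5]$ for $t\le j$, and a limit as $j\to\infty$ is an entire solution in this interval. Together with $0$, we have three uniformly separated solutions, and Theorem \ref{th:hyperbolic} gives {\bf Fd5}.
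\par
Hence, Theorems \ref{th:cases} and \ref{th:saddle} apply. Since $l_{F^\lambda}=l_+=0$, {\sc Cases B1} and {\sc C1} are excluded. The solution $u_{F^\lambda}$ represents the established population, which survives in {\sc Case A} and becomes extinct in {\sc Case C2}. For $\lambda=0$ we are in {\sc Case A}. Assume that $\Gamma=2$ on an interval of length at least $d_0^{-1}\log(2/d_0)$. For $\lambda=1$, we have $x'\le-d_0\,x$ on that interval, and then \eqref{eq:decay} yields {\sc Case C2}. Therefore, there is a first value $\lambda_0\in(0,1)$ at which tracking fails. At this value, \eqref{eq:model} is in {\sc Case B2}, and the established population collides with the Allee threshold $m_{F^\lambda}$ as $\lambda\uparrow\lambda_0$.

\end{document}
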